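\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{problem}[theo]{Problem}

\title[Absolute retracts of directed graphs]{A local-to-global theorem for absolute retracts of directed graphs and for retracts of products of zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distance between two vertices of a reflexive directed graph is the set of words over $\{+,-\}$ that code the zigzags joining them. The graph is an absolute retract if it is a retract of each of its isometric extensions. We prove that a connected directed graph, finite or infinite, is an absolute retract if and only if it is simply connected and satisfies a Helly condition inside each out-neighbourhood and each in-neighbourhood. This extends to all directed graphs the local-to-global theorem of Chalopin, Chepoi, Hirai and Osajda on Helly graphs, and it characterizes the finite reflexive directed graphs with a majority polymorphism. For oriented graphs the local condition becomes a lattice condition on the neighbours of a vertex. We thereby obtain intrinsic descriptions of the retracts of products of oriented zigzags and of the retracts of products of fences. For multigraphs no theorem of this kind holds.
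\end{abstract}

\maketitle

\section{Introduction}

This paper is motivated by the problem of recognizing the retracts of products of zigzags. All directed graphs considered have a loop at every vertex. A directed graph is \emph{oriented} if it has no pair of opposite arcs between distinct vertices, and an \emph{oriented zigzag} is an orientation of a finite path. Following Quilliot \cite{Qu}, one records a walk by writing $+$ for a step along an arc and $-$ for a step against an arc. The \emph{distance} $d(a,b)$ is the set of words so obtained from the walks from $a$ to $b$. A directed graph is an \emph{absolute retract} if it is a retract of every directed graph that contains it isometrically.

The general theory is due to Jawhari, Misane and Pouzet \cite{JMP}. They showed that absolute retracts are characterized by the Helly property of their balls. Kabil and Pouzet \cite{KP} described a family from which all absolute retracts arise by products and retractions. Bandelt and Pouzet \cite{BP} looked for an intrinsic test for isometric embeddability in a product of oriented zigzags, and found the \emph{cancellation rule}: if $y{+}z$ and $y{-}z$ belong to a distance, then so does $yz$. With its help, Bandelt, Pouzet and Sa\"{\i}dane \cite{BPS} proved that the absolute retracts among oriented graphs are the retracts of products of oriented zigzags. Both the Helly property and the cancellation rule involve words of every length and vertices arbitrarily far apart. Neither says how an absolute retract is put together from small parts.

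For undirected graphs, whose absolute retracts are called \emph{Helly graphs}, that question has been answered. Building on work of Bandelt and Pesch \cite{BPe} and of Bandelt and Prisner \cite{BPr}, Chalopin, Chepoi, Hirai and Osajda \cite{CCHO} proved that a connected graph is a Helly graph exactly when its clique complex is simply connected and its maximal cliques have the Helly property. Their theorem has become a basic tool in geometric group theory; see for instance \cite{HO}. The directed case cannot be handled by forgetting the directions. The product of two infinite directed paths is an absolute retract, but its underlying graph is the triangular grid, which is not a Helly graph. The directed $3$-cycle is not an absolute retract, although its underlying graph is complete. Moreover, the balls with a given centre no longer form a chain, since their radii range over a free monoid.

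We show that words of length one nevertheless suffice. Call a directed graph \emph{simply connected} if its underlying graph becomes simply connected when the transitive triangles are filled in. The main result (Theorem \ref{theo:main}) contains the following statement.

\smallskip
{\it A connected directed graph is an absolute retract if and only if it is simply connected and its out- and in-neighbourhoods have the Helly property.}
\smallskip

\noindent It is even enough to test the Helly property inside each neighbourhood, on the connected components of its intersections with the other neighbourhoods. This weaker condition holds precisely when the universal cover is an absolute retract, so we obtain a Cartan--Hadamard theorem for the zigzag distance. No finiteness assumption is made. For undirected graphs the result is equivalent to that of \cite{CCHO}.

For oriented graphs the local condition can be expressed in terms of order (Theorem \ref{theo:zigzag}).

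\smallskip
{\it A connected oriented graph is a retract of a product of oriented zigzags if and only if it is simply connected and the following condition and its dual hold at every vertex $v$: the arcs order the out-neighbourhood of $v$, every nonempty pairwise bounded subset of it has a join, and an in-neighbour of $v$ with arcs to all members of such a subset has an arc to the join.}
\smallskip

\noindent This criterion is in the spirit of Gromov's flag condition for cube complexes \cite{Gr}. Its closest predecessors are the lattice and flag conditions that Haettel \cite{Ha1,Ha2} used to put injective real-valued metrics on simplicial complexes. Related axioms occur in Garside theory \cite{De,DM}. What is obtained here is a retraction of directed graphs, and with it control of the word-valued distance. For ordered sets the criterion describes the retracts of products of fences.

Section 2 introduces the local condition. The proof then passes to the bipartite double of the graph, a device used for undirected graphs in \cite{BFH}. Section 3 converts simple connectivity into a metric property of the double. Distances in the double account only for alternating words. In order to reach all words, we prove in Section 4 a Helly theorem for a class of subsets that can be recognized locally, and show in Section 5 that every ball belongs to this class. Oriented graphs and ordered sets are treated in Section 6. The final section shows that the local-to-global principle fails for multigraphs, the other family of graphs coded by ordered alphabets in \cite{BP}.

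\section{Balls and their pieces}

Let $G$ be a directed graph with nonempty vertex set $V$. We write $x\to y$ if $(x,y)$ is an arc, so that $x\to x$ for all $x$. A formula such as $a,b\to c,d$ means that each vertex on the left has an arc to each vertex on the right. The \emph{dual} of a statement is obtained by reversing all arcs. A set of vertices is \emph{connected} if the subgraph it induces is connected when directions are ignored.

For $A\subseteq V$ put
$$A^{+}:=\{y: a\to y \text{ for some } a\in A\},\qquad A^{-}:=\{y: y\to a \text{ for some } a\in A\}.$$
This notation extends to words over $\{+,-\}$ by $A^{\Box}:=A$, where $\Box$ is the empty word, and $A^{w\alpha}:=(A^{w})^{\alpha}$. Let $\overline w$ be the word $w$ read backwards with $+$ and $-$ exchanged. Then
\begin{equation}\label{eq:adj}
A^{w}\cap B\neq\emptyset \quad\text{if and only if}\quad A\cap B^{\overline w}\neq\emptyset .
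\end{equation}
The set $x^{w}:=\{x\}^{w}$ is the \emph{ball} with centre $x$ and radius $w$, and $d(x,y)=\{w: y\in x^w\}$. Balls are connected. The balls $x^+$ and $x^-$ are the \emph{unit balls}.

A family of sets has the \emph{Helly property} if every nonempty subfamily of pairwise intersecting sets has a common element. Pairwise intersecting sets are always understood to be nonempty. A \emph{majority polymorphism} is a homomorphism $m:G^3\to G$ with $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$.

The following facts are known \cite{JMP,BP,BPS}. We recall the arguments in our notation.

\begin{proposition}\label{prop:known}
Let $G$ be a directed graph.
\begin{enumerate}[{\rm (a)}]
\item $G$ is an absolute retract if and only if its balls have the Helly property.
\item If $G$ is finite, it is an absolute retract if and only if it has a majority polymorphism.
\item If $G$ is oriented, it is an absolute retract if and only if it is a retract of a product of oriented zigzags.
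\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that the balls have the Helly property. Let $f$ map a subset $S$ of a directed graph $H$ to $G$ in such a way that $d_H(s,t)\subseteq d_G(f(s),f(t))$ for all $s,t\in S$. For a further vertex $x$ of $H$, the balls $f(s)^w$ with $s\in S$ and $w\in d_H(s,x)$ intersect pairwise, and a common vertex can serve as $f(x)$. By Zorn's lemma $f$ extends to a homomorphism on $H$. In particular $G$ is an absolute retract.

Conversely, let the balls $x_i^{w_i}$ intersect pairwise. We may assume that no $w_i$ is empty. Join each $x_i$ to one new vertex $z$ by a new zigzag with code $w_i$. The extension is isometric because $w_i\overline{w_j}\in d(x_i,x_j)$, and a retraction sends $z$ into all the balls.

(b) A majority polymorphism preserves balls and their intersections. So any three pairwise intersecting sets of this kind have a common vertex, and induction gives the Helly property. Conversely, the extension argument of (a) applies to the map sending each triple with a repeated entry to that entry. Indeed, for any two such triples there is a coordinate in which both show their repeated entry.

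(c) The balls of a zigzag are intervals, and the Helly property of balls passes to products and retracts. Conversely, let $G$ be an oriented absolute retract, and let $y{+}z$ and $y{-}z$ belong to $d(a,b)$. Put $B:=b^{\overline z}$. The balls $a^y$, $B^+$, $B^-$ intersect pairwise, so they share a vertex $p$. Then $p^+$, $p^-$, $B$ intersect pairwise. As $p^+\cap p^-=\{p\}$, we get $p\in B$, that is, $yz\in d(a,b)$. Thus all distances obey the cancellation rule. They are therefore MacNeille closed \cite[Corollary 4.5]{BP}, and a graph with closed distances embeds isometrically in a product of oriented zigzags \cite[Section 5]{BPS}. Being an absolute retract, $G$ is a retract of this product.
\end{proof}

By (a), a directed graph is an absolute retract exactly when its connected components are. So nothing is lost by considering connected graphs.

A \emph{transitive triangle} consists of three distinct vertices $a,b,c$ with $a\to b\to c$ and $a\to c$; further arcs between them are allowed. The \emph{triangle complex} of $G$ is the underlying simple undirected graph with one $2$-simplex added on the vertex set of each transitive triangle. We call $G$ \emph{simply connected} if this complex is connected and simply connected.

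A \emph{piece} of a unit ball $U$ is a connected component of a set $U\cap U'$, where $U'$ is any unit ball. We call $G$ \emph{locally Helly} if, for every unit ball $U$, the pieces of $U$ have the Helly property. The intersection of a set with $U$ will also be called its \emph{trace} on $U$. A subset of $U$ containing the centre of $U$ is connected. In particular, $v^+\cap p^-$ is a piece of $v^+$ whenever $v\to p$.

\begin{lem}\label{lem:pieces}
{\rm (a)} If the unit balls of $G$ have the Helly property, then every nonempty intersection of two unit balls is connected, and $G$ is locally Helly.

{\rm (b)} If $G$ is locally Helly and $p,q$ lie in a piece $C$ of $v^+$, then $m\to p,q$ for some $m\in C$. The dual statement holds as well.
\end{lem}

\begin{proof}
(a) Let $p,q\in v^+\cap U'$. The unit balls $v^+,U',p^-,q^-$ intersect pairwise, and a common vertex connects $p$ to $q$ within $v^+\cap U'$. The case of $v^-$ is dual. So the pieces of a unit ball are the nonempty traces of unit balls on it, and these inherit the Helly property.

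(b) The pieces $C$, $v^+\cap p^-$ and $v^+\cap q^-$ intersect pairwise.
\end{proof}

\section{Squares in bipartite graphs}

In this section and the next, $X$ is a connected bipartite undirected graph, without loops and with at least one edge. Its path metric is denoted by $\rho$. We write $N(A)$ for the set of vertices having a neighbour in $A$, and $N^k$ for the $k$-th iterate of $N$. Thus $N^k(x)$ consists of the vertices whose distance from $x$ is at most $k$ and has the parity of $k$.

The graph $X$ satisfies the \emph{quadrangle condition} if, for all vertices $o,v$ with $\rho(o,v)=k\geq2$, any two neighbours $u,u'$ of $v$ at distance $k-1$ from $o$ have a common neighbour $w$ at distance $k-2$ from $o$.

A \emph{system of squares} is a set of closed walks $(a,b,c,d)$ of length four, called \emph{squares}, subject to three axioms.
\begin{enumerate}
\item[(S1)] Cyclic shifts and reversals of squares are squares, and every closed walk of the form $(a,b,c,b)$ is a square.
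\item[(S2)] If $(a,b,c,d)$ and $(a,d,c,e)$ are squares, so is $(a,b,c,e)$.
\item[(S3)] If $(z,u_i,w_k,u_j)$ is a square whenever $\{i,j,k\}=\{1,2,3\}$, then there is a vertex $y$ such that $(y,w_i,u_k,w_j)$ is a square whenever $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}
The last axiom says that three squares around a corner can be completed to a cube, possibly degenerate. The \emph{square complex} arises from $X$ by attaching a $2$-cell along each square.

The next lemma is proved by building the universal cover level by level, a method taken from \cite{CCHO}. It matters for our purpose that the $4$-cycles of $X$ are not assumed to be squares.

\begin{lem}\label{lem:cover}
Suppose that $X$ has a system of squares whose square complex is simply connected. Then $X$ satisfies the quadrangle condition, and every closed walk of length four is a square.
\end{lem}

\begin{proof}
Fix a vertex $o$. We construct graphs $X_0\subseteq X_1\subseteq\cdots$ and a homomorphism $f$ from their union to $X$. The vertex set of $X_n$ is a disjoint union of levels $L_0,\dots,L_n$, where $L_0$ consists of one vertex, mapped to $o$. Edges join consecutive levels, and every vertex outside $L_0$ has a \emph{lower neighbour}, that is, a neighbour in the preceding level. We write $\dot v$ for $f(v)$ and maintain three properties.
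\begin{enumerate}
\item[(A$_n$)] The map $f$ is injective on the neighbours of each vertex $v$. It maps them onto $N(\dot v)$ if the level of $v$ is less than $n$.
\item[(B$_n$)] Any two distinct lower neighbours $u,u'$ of a vertex $v$ have a common lower neighbour $w$ such that $(\dot v,\dot u,\dot w,\dot u')$ is a square.
\item[(C$_n$)] If $z$ has level at most $n-2$, then each square starting at $\dot z$ lifts to a closed walk starting at $z$.
\end{enumerate}
These are trivial for $n=0$. Given $X_n$, let $P$ be the set of pairs $(u,x)$ such that $u\in L_n$, $x\in N(\dot u)$, and no neighbour of $u$ is mapped to $x$. For two members of $P$ with the same second entry, put $(u,x)\sim(u',x)$ if $u=u'$ or if $u,u'$ have a common lower neighbour $w$ for which $(x,\dot u,\dot w,\dot u')$ is a square.

We claim that $\sim$ is transitive. Let $(u_1,x)\sim(u_2,x)$ by way of $w$, and $(u_2,x)\sim(u_3,x)$ by way of $w'$. If $w=w'$, apply (S2). Otherwise (B$_n$) gives a common lower neighbour $z\in L_{n-2}$ of $w,w'$ such that $(\dot u_2,\dot w,\dot z,\dot w')$ is a square. We now have three squares around $\dot u_2$, and (S3) provides a vertex $y$ and squares
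$$(y,\dot u_1,\dot w,\dot z),\qquad (y,\dot z,\dot w',\dot u_3),\qquad (y,\dot u_3,x,\dot u_1).$$
Lift the first two at $z$, using (C$_n$). By (A$_n$), the neighbour of $z$ that is mapped to $y$ is adjacent to $u_1$ and to $u_3$. It is thus a common lower neighbour of these vertices, and the third square shows that $(u_1,x)\sim(u_3,x)$.

Let $L_{n+1}:=P/{\sim}$. For each $(u,x)\in P$, join the class of $(u,x)$ to $u$ and map it to $x$. Then (B$_{n+1}$) holds by definition. Two distinct neighbours of a new vertex have a common lower neighbour, so their images differ; hence (A$_{n+1}$) holds too.

For (C$_{n+1}$), take $z\in L_{n-1}$ and a square $(\dot z,\dot u,x,\dot u')$, where $u,u'$ are neighbours of $z$. We may assume that $x\neq\dot z$. If $u$ or $u'$ lies in $L_{n-2}$, lift the square at that vertex; by (A$_n$) the lift passes through $z$. So let $u,u'\in L_n$. If $(u,x)$ and $(u',x)$ both belong to $P$, they are equivalent by way of $z$, and the square lifts. In the remaining case one of the two vertices, say $u$, has a lower neighbour $w\neq z$ with $\dot w=x$. By (B$_n$), the vertices $z,w$ have a common lower neighbour $t$ such that $(\dot z,\dot t,x,\dot u)$ is a square. Then $(\dot z,\dot t,x,\dot u')$ is a square by (S2). Lifting it at $t$ shows that $w$ is adjacent to $u'$. So $(z,u,w,u')$ is the required lift.

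The union of the graphs $X_n$ is a connected covering of $X$ in which all squares lift to closed walks. It extends to a covering of the square complex, and so $f$ is an isomorphism. The level of a vertex is its distance from $o$. Now the properties (B$_n$) give the quadrangle condition at $o$. Applied to vertices of level two, they also show that every $4$-cycle through $o$ is a square. The other closed walks of length four are squares by (S1).
\end{proof}

\section{Tame sets}

A nonempty subset $A$ of one side of $X$ is \emph{linked} if any two of its vertices are joined by a walk in which every second vertex belongs to $A$. We call $A$ \emph{tame} if it is linked and satisfies the following local condition.
\begin{enumerate}
\item[(T)] For any vertices $c$ and $u_i$ $(i\in I)$, if the sets $N(c)\cap A$ and $N(c)\cap N(u_i)$ $(i\in I)$ intersect pairwise, then they have a common vertex.
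\end{enumerate}

\emph{Throughout this section we assume that $X$ satisfies the quadrangle condition and that every neighbourhood $N(u)$ is tame.} This is the setting of the absolute retracts of bipartite graphs studied in \cite{BDS}. Tame sets play the role of the externally hyperconvex sets of \cite{AP}; for local-to-global results on hyperconvexity in ordinary metric spaces see \cite{Mi,MP}. Three pairwise intersecting tame sets need not have a common vertex, as the subsets of one side of $K_{3,3}$ show. We shall see that this defect disappears when all but one of the sets are neighbourhoods of tame sets.

\begin{lem}\label{lem:descent}
Let $A$ be tame. If $A$, $N(c)$ and $N^k(x)$ intersect pairwise, then they have a common vertex.
\end{lem}

\begin{proof}
Call $h(v):=\rho(x,v)$ the height of $v$. We have $h(c)\leq k+1$, and the heights in $A$ have the parity of $k$. Since $A$ is linked, there is a walk
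$$a_0,\ c_1,\ a_1,\ \dots,\ c_n,\ a_n,\ c_{n+1}=c$$
with all $a_i\in A$ and $h(a_0)\leq k$. Choose such a walk with the least sum of heights, and let $m:=\max_i h(a_i)$. If $m\leq k$, then $a_n$ is the desired vertex. Suppose that $m\geq k+2$, and let $i$ be the first index with $h(a_i)=m$. Then $i\geq1$, $h(a_{i-1})=m-2$ and $h(c_i)=m-1$.

We also have $h(c_{i+1})=m-1$. For $i=n$ this follows from $h(c)\leq k+1$. If $i<n$ and $h(c_{i+1})=m+1$, then $h(a_{i+1})=m$, and the quadrangle condition lets us replace $c_{i+1}$ by a vertex of height $m-1$, against the choice of the walk.

It remains to find a common neighbour $a\in A$ of $c_i$ and $c_{i+1}$ of height $m-2$, for replacing $a_i$ by $a$ then gives a contradiction. If $m=2$, take $a:=a_{i-1}=x$. Let $m\geq3$. By the quadrangle condition, $c_i$ and $c_{i+1}$ have a common neighbour $w$ of height $m-2$. For the same reason $w$ and $a_{i-1}$ have a common neighbour $z$ of height $m-3$. The vertices
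$$a_i\in A\cap N(c_{i+1}),\qquad w\in N(c_{i+1})\cap N(z),\qquad a_{i-1}\in A\cap N(z)$$
all lie in $N(c_i)$. So (T) yields $a\in A$ adjacent to $c_i$, $c_{i+1}$ and $z$, and its height is $m-2$.
\end{proof}

\begin{lem}\label{lem:thicken}
Let $A$ be tame.
\begin{enumerate}[{\rm (a)}]
\item The family consisting of $A$ and all neighbourhoods $N(u)$ has the Helly property.
\item If $N(c)$ meets $N(A)$, then $N(c)\cap N(A)=N(c)\cap N(a)$ for some $a\in A$.
\item $N(A)$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since neighbourhoods are themselves tame, it suffices to treat a pairwise intersecting family made up of $A$ and some neighbourhoods $N(u_i)$. Let $c$ be one of the $u_i$. Apply Lemma \ref{lem:descent} with $k=1$ to the tame sets $A$ and $N(u_j)$. It shows that the intersections of the members of the family with $N(c)$ intersect pairwise. Now use (T).

(b) The sets $N(s)$ with $s\in N(c)\cap N(A)$ all contain $c$, and they all meet $A$. By (a), some $a\in A$ is adjacent to every such $s$.

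(c) The set $N(A)$ is linked because $A$ is. It satisfies (T) by (b), since each $N(a)$ does.
\end{proof}

\begin{lem}\label{lem:two}
Let $A$ and $D$ be tame. If $A$, $N(D)$ and $N(c)$ intersect pairwise, then they have a common vertex.
\end{lem}

\begin{proof}
Put $h(v):=\rho(c,v)$. The set $A$ meets $N(c)$, and $D$ meets $N^2(c)$. Choose adjacent vertices $a\in A$ and $e\in D$ for which $h(a)+h(e)$ is least. The number $k:=h(a)$ is odd; suppose that $k\geq3$. If $h(e)=k-1$, then $A$, $N(e)$ and $N^{k-2}(c)$ intersect pairwise, and Lemma \ref{lem:descent} gives a better choice of $a$. If $h(e)=k+1$, then $D$, $N(a)$ and $N^{k-1}(c)$ intersect pairwise, and the same lemma gives a better choice of $e$. Hence $k=1$, and $a$ lies in all three sets.
\end{proof}

\begin{proposition}\label{prop:helly}
Let $A$ and $D_i$ $(i\in I)$ be tame sets, where $A$ has finite diameter. If the sets $A$ and $N(D_i)$ $(i\in I)$ intersect pairwise, then they have a common vertex.
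\end{proposition}

\begin{proof}
Assume first that some neighbourhood $N(c)$ meets each of these sets. The sets $N(D_i)$ are tame, so by Lemma \ref{lem:two} the sets $N(c)\cap A$ and $N(c)\cap N(D_i)$ intersect pairwise. By Lemma \ref{lem:thicken}(b) there are vertices $e_i\in D_i$ with $N(c)\cap N(D_i)\subseteq N(e_i)$. Hence $A$ and the $N(e_i)$ intersect pairwise, and Lemma \ref{lem:thicken}(a) gives a common vertex.

In general, let $\mathcal F_k$ be the family consisting of $N^k(A)$ and the sets $N(N^k(D_i))$. Its members intersect pairwise, and $N^k(A)$ and $N^k(D_i)$ are tame. If $c$ is a common vertex of $\mathcal F_{k+1}$, then $N(c)$ meets each member of $\mathcal F_k$, so $\mathcal F_k$ has a common vertex by the first case. If $k$ is even and at least the diameter of $A$, then every vertex of $A$ is a common vertex of $\mathcal F_k$. Descending to $k=0$ finishes the proof.
\end{proof}

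\section{Absolute retracts}

The \emph{double} $\widehat G$ of a directed graph $G$ is the bipartite graph with two vertices $x'$ and $x''$ for each $x\in V$, and with an edge $x'y''$ for each arc $x\to y$, loops included. For $A\subseteq V$ we have
$$N(A')=(A^+)''\qquad\text{and}\qquad N(A'')=(A^-)'.$$
An arc $a\to b$ gives rise to the walks $a',b'',b'$ and $a'',a',b''$. Hence both copies of a nonempty connected set are linked, both copies of a ball have finite diameter, and $\widehat G$ is connected if $G$ is.

A closed walk $(a',c'',b',d'')$ of $\widehat G$ amounts to the relation $a,b\to c,d$. We declare this walk and its cyclic shifts to be \emph{squares} if there is a vertex $m$ with
$$a,b\to m\to c,d .$$

\begin{lem}\label{lem:squares}
If $G$ is locally Helly, these walks form a system of squares. If $G$ is also simply connected, so is the square complex.
\end{lem}

\begin{proof}
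By Lemma \ref{lem:pieces}(b), the walk $(a',c'',b',d'')$ is a square if and only if $c$ and $d$ lie in the same component of $a^+\cap b^+$. Dually, it is a square if and only if $a$ and $b$ lie in the same component of $c^-\cap d^-$. This gives (S1) and (S2).

In (S3) we may assume by duality that the given squares are $(z',u_i'',w_k',u_j'')$. Let $C_k$ be the component of $z^+\cap w_k^+$ containing $u_i$ and $u_j$. The pieces $C_1,C_2,C_3$ of $z^+$ intersect pairwise, so they share a vertex $y$. For $\{i,j,k\}=\{1,2,3\}$, the four pieces $C_i$, $C_j$, $z^+\cap u_k^-$ and $z^+\cap y^-$ intersect pairwise. A common vertex $m$ satisfies $w_i,w_j\to m\to u_k,y$. Thus $(y'',w_i',u_k'',w_j')$ is a square.

Contracting the pairwise disjoint edges $x'x''$ does not change the fundamental group of the square complex. The resulting complex has vertex set $V$ and one edge for each arc that is not a loop. Whenever $a\to b\to c$ and $a\to c$, the walk $(a',b'',b',c'')$ is a square, with $m=b$. For $c=a$ its cell identifies two opposite arcs up to homotopy. For distinct $a,b,c$ its cell fills the transitive triangle. So the complex is simply connected if $G$ is.
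\end{proof}

Call a set $A\subseteq V$ \emph{tame} if both $A'$ and $A''$ are tame in $\widehat G$. Singletons are tame. A nonempty connected set $A$ is tame provided that, on each unit ball, the traces of $A$ and of the unit balls have the Helly property.

\begin{lem}\label{lem:unit}
Let $G$ be simply connected and locally Helly. Then $\widehat G$ satisfies the assumptions of Section 4, and the unit balls of $G$ are tame and have the Helly property.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:squares} and \ref{lem:cover}, the graph $\widehat G$ satisfies the quadrangle condition and all its closed walks of length four are squares. So the nonempty sets of the form $a^+\cap b^+$ or $a^-\cap b^-$ are connected, and hence they are pieces. As $G$ is locally Helly, every neighbourhood in $\widehat G$ satisfies (T), and it is obviously linked. Section 4 therefore applies to $\widehat G$.

Next we show that a nonempty set $a^+\cap b^-$ is connected. Let $p,q$ belong to it. The balls $p^-,q^-,b^-$ intersect pairwise and correspond to neighbourhoods in $\widehat G$. So Lemma \ref{lem:thicken}(a) gives a vertex $t\to p,q,b$. Consider the traces of $a^+,b^-,p^-,q^-$ on $t^+$. The first is a piece by the preceding paragraph, and the other three are pieces because they contain $t$. The first two contain $p$ and $q$, so the four traces intersect pairwise. A common vertex connects $p$ to $q$ within $a^+\cap b^-$.

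Thus every nonempty trace of a unit ball on a unit ball $U$ is a piece of $U$. These traces consequently have the Helly property, and unit balls are tame.

Among three pairwise intersecting unit balls, two have the same sign; say the three are $x^+$, $y^+$ and $U$. They have a common vertex by Lemma \ref{lem:thicken}(a), applied to $N(x')$, $N(y')$ and the tame set $U''$. So, in any pairwise intersecting family of unit balls, the traces on one fixed member intersect pairwise. These traces have a common vertex.
\end{proof}

The next lemma allows us to replace a large ball by a unit ball. Here it is essential that a tame subset of $G$ is tame on both sides of the double.

\begin{lem}\label{lem:shrink}
Let $G$ be simply connected and locally Helly. Let $A$ be a tame ball, let $\alpha\in\{+,-\}$, and let $B_i$ $(i\in I)$ be pairwise intersecting tame sets, each meeting $A^\alpha$. Then there is a vertex $a\in A$ such that $a^\alpha$ meets every $B_i$.
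\end{lem}

\begin{proof}
By duality we may assume that $\alpha=+$. The sets $N(B_i'')=(B_i^-)'$ intersect pairwise because $B_i\subseteq B_i^-$, and they meet $A'$ by \eqref{eq:adj}. Proposition \ref{prop:helly} yields a vertex $a\in A$ lying in every $B_i^-$.
\end{proof}

The main theorem can now be assembled.

\begin{theo}\label{theo:main}
For a connected directed graph $G$ the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $G$ is an absolute retract;
\item $G$ is simply connected and its unit balls have the Helly property;
\item $G$ is simply connected and locally Helly.
\end{enumerate}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). By Proposition \ref{prop:known}(a), all balls have the Helly property. The sets $N^k(o)$ of $\widehat G$ are copies of balls with alternating radii. Applying the Helly property to $N(u)$, $N(u')$ and $N^{k-2}(o)$ shows that $\widehat G$ satisfies the quadrangle condition. Any closed walk of $\widehat G$ can therefore be contracted across closed walks of length four, by repeatedly lowering a vertex that is farthest from its base point.

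Every closed walk in the underlying graph of $G$ is, up to repeated vertices, the image of a closed walk of $\widehat G$ under the projection $x',x''\mapsto x$. So it remains to contract the walk $(a,c,b,d)$ whenever $a,b\to c,d$. The balls $a^+,b^+,c^-,d^-$ intersect pairwise, so $a,b\to m\to c,d$ for some $m$. Together with $m$, each of the four arcs of the walk spans a transitive triangle or at most two vertices. Hence the walk is null-homotopic.

(ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:pieces}(a).

(iii)$\Rightarrow$(i). We first show that every ball is tame, by induction on the length of its radius. Singletons are tame. Let $A$ be a tame ball and $\alpha$ a letter, and let $U_i$ $(i\in I)$ be pairwise intersecting unit balls meeting $A^\alpha$. They are tame by Lemma \ref{lem:unit}. So Lemma \ref{lem:shrink} gives a unit ball $a^\alpha\subseteq A^\alpha$ meeting all of them. By Lemma \ref{lem:unit} again, $a^\alpha$ and the $U_i$ have a common vertex. Thus the family consisting of $A^\alpha$ and all unit balls has the Helly property. Since $A^\alpha$ is connected, it is tame.

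Now take a family of pairwise intersecting balls, and extend it by Zorn's lemma to a maximal such family $\mathcal M$. If $\mathcal M$ contains a singleton, it has a common vertex. Otherwise each member of $\mathcal M$ has the form $A^\alpha$ for a ball $A$ and a letter $\alpha$. By Lemma \ref{lem:shrink} it includes a unit ball that meets all members of $\mathcal M$, and this unit ball belongs to $\mathcal M$ by maximality. The unit balls in $\mathcal M$ have a common vertex by Lemma \ref{lem:unit}, and this vertex lies in every member of $\mathcal M$. Proposition \ref{prop:known}(a) completes the proof.
\end{proof}

The \emph{universal cover} of a connected directed graph $G$ is the $1$-skeleton of the universal cover of its triangle complex, equipped with the arcs lifted from $G$. It is a simply connected directed graph.

\begin{cor}\label{cor:CH}
A connected directed graph is locally Helly if and only if its universal cover is an absolute retract.
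\end{cor}

\begin{proof}
Two adjacent vertices of a unit ball, distinct from each other and from the centre, form a transitive triangle with the centre. Hence each unit ball $\widetilde U$ of the cover is mapped isomorphically onto a unit ball $U$ of the graph. Let $\tilde p\in\widetilde U$ lie over $p$. The unit balls $\widetilde W$ containing $\tilde p$ are the lifts through $\tilde p$ of the unit balls $W$ containing $p$. By uniqueness of path lifting, the component of $\tilde p$ in $\widetilde U\cap\widetilde W$ is mapped onto the component of $p$ in $U\cap W$. So the pieces of $\widetilde U$ correspond to those of $U$, and the graph is locally Helly exactly when its cover is. Now apply Theorem \ref{theo:main} to the cover.
\end{proof}

For finite graphs the theorem has an algebraic form. The \emph{retraction problem} for $G$ asks whether a given partial map from a finite directed graph to $G$ extends to a homomorphism.

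\begin{cor}\label{cor:majority}
A finite connected directed graph $G$ has a majority polymorphism if and only if it is simply connected and locally Helly. If $G$ is locally Helly, then its retraction problem is in {\rm NL} when $G$ is simply connected, and is {\rm NP}-complete otherwise.
\end{cor}

\begin{proof}
The first assertion combines Theorem \ref{theo:main} with Proposition \ref{prop:known}(b). A constraint satisfaction problem with a majority polymorphism is in NL \cite{DK}. A finite connected reflexive directed graph with a Taylor polymorphism is simply connected \cite{La,LT}, and without a Taylor polymorphism the retraction problem is NP-complete \cite{BJK}.
\end{proof}

\section{Retracts of products of zigzags}

An oriented graph $G$ satisfies the \emph{link condition} if the following statements and their duals hold for every vertex $v$.
\begin{enumerate}
\item[(L1)] The relation $\to$ is transitive on $v^+$. Thus $v^+$ is an ordered set with least element $v$.
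\item[(L2)] If $S$ is a nonempty subset of $v^+$ and any two of its elements have an upper bound in $v^+$, then $S$ has a join in $v^+$.
\item[(L3)] If $u\to v$ and a nonempty set $S\subseteq u^+\cap v^+$ has a join $j$ in $v^+$, then $u\to j$.
\end{enumerate}
Only the subgraph induced by $v$ and its neighbours is involved. When $v^+$ is finite, (L2) says that $v^+$ is a meet-semilattice in which any three pairwise bounded elements have an upper bound. The first lemma compares joins taken at different vertices.

\begin{lem}\label{lem:joins}
Assume the link condition, and let $v\to g$. If a nonempty set $S\subseteq v^+\cap g^+$ has a join $j$ in $v^+$, then $j$ is also its join in $g^+$.
\end{lem}

\begin{proof}
For $s\in S$ we have $g\to s\to j$ within $v^+$, so $g\to j$. By (L2), the set $S$ has a join $k$ in $g^+$, and $k\to j$. Now $v\to g\to k$ within $j^-$, so $v\to k$ by the dual of (L1). Hence $j\to k$, and $j=k$.
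\end{proof}

\begin{lem}\label{lem:convex}
Assume the link condition. Then every piece $C$ of $v^+$ has a least element, is order-convex in $v^+$, and contains the join of each of its nonempty subsets that has a join in $v^+$.
\end{lem}

\begin{proof}
Let $C$ be a component of $T:=v^+\cap U$, where $U=a^+$ or $U=a^-$. For $s\in T$, the set $T\cap s^-$ is nonempty and is bounded below by $v$ in $s^-$. So it has a meet $g(s)$ in $s^-$, and $v\to g(s)$. Moreover $g(s)\in U$. If $U=a^+$, this holds because $a$ is a lower bound of $T\cap s^-$ in $s^-$. If $U=a^-$, it follows from the dual of (L3), applied to the arc $s\to a$. Thus $g(s)$ is the least element of $T\cap s^-$.

Let $s\to t$ in $T$. Then $T\cap s^-\subseteq T\cap t^-$ by (L1), so $g(t)\to g(s)\to s$. Hence $g(t)\in T\cap s^-$, and $g(t)=g(s)$. So $g(s)$ has a constant value $g$ on $C$. This vertex is the least element of $C$, and $C=T\cap g^+$.

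For convexity it suffices to show that $y\in U$ whenever $y\in v^+$, $z\in C$ and $g\to y\to z$. If $U=a^+$, then $a\to g\to y$ within $z^-$, so $a\to y$. If $U=a^-$, then $y\to z\to a$ within $g^+$, so $y\to a$.

Finally, let $j$ be the join in $v^+$ of a nonempty set $S\subseteq C$. By Lemma \ref{lem:joins} it is the join of $S$ in $g^+$. If $U=a^+$, then (L3), applied to the arc $a\to g$, gives $a\to j$. If $U=a^-$, then $a$ is an upper bound of $S$ in $g^+$, so $j\to a$. In both cases $j\in T\cap g^+=C$.
\end{proof}

\begin{theo}\label{theo:zigzag}
A connected oriented graph is a retract of a product of oriented zigzags if and only if it is simply connected and satisfies the link condition.
\end{theo}

\begin{proof}
Assume the link condition. Let $C_i$ $(i\in I)$ be pairwise intersecting pieces of $v^+$, with least elements $g_i$. Any two of the $g_i$ have an upper bound in $v^+$, so the join $j$ of all of them exists. The element $g_i\vee g_k$ lies between $g_i$ and a vertex of $C_i\cap C_k$, and so it belongs to $C_i$ by Lemma \ref{lem:convex}. By the same lemma,
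$$j=\bigvee_{k\in I}(g_i\vee g_k)\in C_i\qquad\text{for every } i\in I.$$
Together with the dual argument, this shows that the graph is locally Helly. If it is also simply connected, Theorem \ref{theo:main} and Proposition \ref{prop:known}(c) show that it is a retract of a product of oriented zigzags.

Conversely, by the same two results, a connected retract of such a product is a simply connected absolute retract. In particular its unit balls have the Helly property. Let $a\to b\to c$ within $v^+$. The balls $a^+,a^-,c^-$ intersect pairwise, and $a^+\cap a^-=\{a\}$. Hence $a\to c$, which proves (L1). Let $S$ be as in (L2), and consider the following unit balls:
\begin{itemize}
\item $s^+$, for $s\in S$;
\item $z^-$, for each upper bound $z$ of $S$ in $v^+$;
\item $u^+$, for each $u\to v$ with $S\subseteq u^+$, including $u=v$.
\end{itemize}
Those of the first kind intersect pairwise, and the others include $S$. So all of them intersect pairwise and have a common vertex $j$. This vertex is the join of $S$ in $v^+$, and it satisfies (L3). The dual statements follow in the same way.
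\end{proof}

An ordered set is a transitive oriented graph, and a \emph{fence} is an oriented zigzag whose arcs alternate.

\begin{cor}\label{cor:fences}
A connected ordered set is a retract of a product of fences if and only if
\begin{enumerate}[{\rm (a)}]
\item its order complex is simply connected,
\item every nonempty subset that is bounded below and pairwise bounded above has a join, and
\item every nonempty subset that is bounded above and pairwise bounded below has a meet.
\end{enumerate}
\end{cor}

\begin{proof}
The triangle complex is the $2$-skeleton of the order complex. Conditions (L1) and (L3) hold by transitivity, while (L2) and its dual amount to (b) and (c). So necessity follows from Theorem \ref{theo:zigzag}. Conversely, by that theorem and Proposition \ref{prop:known}(c), the three conditions make the ordered set an absolute retract among directed graphs, and hence among ordered sets. By the theorem of Nevermann and Rival \cite{NR}, see also \cite{JMP}, the ordered sets that are absolute retracts with respect to isometric embeddings are the retracts of products of fences.
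\end{proof}

Theorem \ref{theo:zigzag} concerns retracts. An isometric subgraph of a product of oriented zigzags need not be simply connected, and our method leaves the following question open.

\begin{problem}
Can one decide in polynomial time whether a finite oriented graph embeds isometrically in a product of oriented zigzags?
\end{problem}

\section{Final remark}

Bandelt and Pouzet \cite{BP} treat directed graphs and multigraphs in parallel, by means of different ordered alphabets. One might therefore expect Theorem \ref{theo:main} to hold over other alphabets. This already fails for multigraphs with edges of multiplicity at most two. Let the letter $\sigma$ denote a step along any edge, and $\delta$ a step along a double edge; loops count as double. Parts (a) and (b) of Proposition \ref{prop:known} hold for words over $\{\sigma,\delta\}$, with the same proofs.

Fix $n\geq1$. Let $T$ be the tree formed by three paths of length $n+2$, called legs $1,2,3$, that issue from a vertex $o$. For $I\subseteq\{1,2,3\}$, the vertices of the multigraph $M_I$ are the pairs $(t,i)\in T\times\{1,2,3\}$, except those for which $i\in I$ and $t$ lies on leg $i$ at distance more than $n$ from $o$. Join $(s,i)$ to $(t,j)$ if $s$ and $t$ are equal or adjacent, and make the edge double if $i=j$.

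The multigraph $M:=M_{\{1,2,3\}}$ is a tree with its vertices blown up to cliques, so it is simply connected. Even its double edges form a forest. A ball of radius $\sigma\delta^{n+1}$ centred over the end of leg $i$ contains $(o,j)$ for both $j\neq i$, but it contains no vertex with second coordinate $i$. Three such balls, one for each leg, intersect pairwise and have no common vertex. So $M$ is not an absolute retract.

On the other hand, $M_{\{1,3\}}$ has a majority polymorphism, given by the median of $T$ in the first coordinate and the median of the chain $1<2<3$ in the second. This operation preserves both kinds of adjacency. It also preserves the vertex set: if the median in $T$ lies on leg $1$ at distance more than $n$ from $o$, then so do two of the arguments, and their second coordinates are at least $2$; leg $3$ is handled likewise. By symmetry, $M_I$ is an absolute retract whenever $|I|=2$. Finally, the vertices within $n$ steps of a given vertex of $M$ span the same multigraph in $M$ as in one of these three absolute retracts. As $n$ is arbitrary, no condition on neighbourhoods of bounded radius can single out the absolute retracts among simply connected multigraphs.

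\end{document}
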